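\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\EN}{\mathcal E}
\newcommand{\VN}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Cper}{C^1_{\mathrm{per}}(\NN)}
\newcommand{\br}[1]{\langle #1\rangle}

\title[A short proof of homogenization on networks]{A short proof of homogenization for Hamilton--Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35R02, 35F21, 49L25}
\keywords{homogenization, Hamilton--Jacobi equations, periodic networks, inf-max formula, perturbed test functions}

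\begin{document}

\begin{abstract}
We give a short, self-contained proof of the homogenization theorem of Pozza, Siconolfi and Sorrentino for convex Hamilton--Jacobi equations on periodic networks. We define the effective Hamiltonian by an inf-max formula over periodic functions. One viscosity inequality for the limit follows by perturbing a test function with an almost optimal competitor in this formula. The other follows because the oscillating solution itself provides a competitor, once we subtract the test function and maximize over time and over the group of periods. The proof uses no Lagrangian, no Aubry--Mather theory, no solution of a cell problem and no comparison principle on the network.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton--Jacobi equations on networks have been studied intensively since \cite{ACCT,IMZ,SC}; the monograph \cite{BC} gives an account of the subject. On each arc the equation is one-dimensional. The difficulties come from the vertices, where unrelated Hamiltonians meet and where a constant, the \emph{flux limiter}, must be prescribed to single out a solution \cite{IM,Sic}.

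Pozza, Siconolfi and Sorrentino \cite{PSS} proved a homogenization theorem on \emph{periodic} networks, namely networks on which $\Z^b$ acts freely with a finite graph as quotient. It states that the solutions to
\[
\partial_t u_\eps+H\bigl(x,\eps^{-1}\partial_x u_\eps\bigr)=0
\]
converge, as $\eps\to0$, to the solution to an equation $\partial_t u+\bar H(\partial_h u)=0$ posed in $\R^b$, with $\bar H$ convex and superlinear. The aim of this paper is to derive that theorem directly from the definition of solution. We begin with two comments on the statement we prove.

\begin{itemize}
\item \emph{Hypotheses}: The networks, Hamiltonians and initial data of \cite{PSS} are all covered. Strict convexity, differentiability in the momentum and maximality of the group of periods, which are assumed there, are not needed. Other periodic flux limiters take only a few more lines, see Remark \ref{flux}.

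\item \emph{Solutions}: We prove convergence for \emph{any} family of solutions to the approximating problems. Their existence and uniqueness are separate theorems, see \cite[Section 3]{PSS} and \cite{Poz}, which we neither use nor reprove.
\end{itemize}

\subsection{Main novelty and strategy}

The proof in \cite{PSS} is variational. A comparison principle on the infinite network identifies $u_\eps$ with a Lax--Oleinik value function. The action is then transferred to the quotient graph, and its large-time average is computed through the Aubry--Mather theory of \cite{SS2}, by decomposing minimizing measures into circuits and assembling these into paths. We replace all of this with the formula
\[
\bar H(p)=\inf_{v\ \mathrm{periodic}}\ \max_x\, H\bigl(x,\partial_x(p\cdot\pi+v)\bigr),
\]
where $\pi$ is an equivariant map from the network to $\R^b$, and with two observations on a test function $\varphi(h,t)$ for the limit equation.

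\begin{itemize}
\item \emph{Supersolution property}: It is enough to perturb $\varphi$ with an almost optimal $v$. The flux limiter does not interfere, because the formula forces $\bar H$ to lie above the threshold at which the limiter acts.

\item \emph{Subsolution property}: Up to a small error, the function
\[
x\longmapsto\frac1\eps\,\max_{k,\,t}\,\bigl[u_\eps(x+k,t)-\varphi(\eps\pi(x+k),t)\bigr],
\]
where $k\in\Z^b$ and the maximum is localized near the contact point, is a periodic subsolution to the stationary equation at level $-\partial_t\varphi$. After smoothing it competes in the formula, whence $\bar H(\partial_h\varphi)\le-\partial_t\varphi$.
\end{itemize}

The second observation is the main point. It removes the need for correctors, or for dual objects such as minimizing measures and critical circuits, and it involves no test at the vertices.

\subsection{Comparison with previous literature}

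Periodic homogenization of Hamilton--Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. It was extended to Abelian covers of compact manifolds in \cite{CIS} by means of a result of Mather \cite{Mat}, and this is the approach adapted in \cite{PSS}. To our knowledge, the latter contains the only previous proof for an arbitrary quotient graph.

Two works are closest to ours in method. Contreras and Estrada \cite{CE} reproved the theorem of \cite{CIS} with test functions, in the smooth setting of manifolds. Imbert and Monneau \cite{IM} obtained homogenization as an application of their comparison principle on networks, for the lattice $\eps\Z^d$ and for Hamiltonians depending, on each edge, on the momentum only.

Most of our tools are classical. Perturbed test functions are due to Evans \cite{Ev1,Ev2}, half-relaxed limits to Barles and Perthame \cite{BP}, and the inf-max formula on manifolds is proved in \cite{CIPP}. Working with subsolutions to the cell problem when correctors are unavailable is customary in stochastic homogenization, see for instance \cite{AS}. Our key step rests on the stability of subsolutions under suprema, as in Perron's method \cite{Ish}, and is related to the averaging of subsolutions over a group in \cite{FM}. Our contribution is to apply this device to $u_\eps-\varphi$, and to show that no further theory on the network is then required.

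\subsection{Organization of the article}

Section \ref{setting} contains the setting and the Main Theorem. Section \ref{estimates} gives elementary estimates on $u_\eps$, and Section \ref{effective} the properties of $\bar H$. The Main Theorem is proved in Section \ref{epilogue}. The proofs of two classical Euclidean lemmas are postponed to Section \ref{proofs}.

\section*{Notation and terminology}

We write $p\cdot h$ for the scalar product, $e_1,\dots,e_b$ for the canonical basis of $\R^b$, and $\br h:=(1+|h|^2)^{1/2}$. A $C^1$ function $\varphi$ is a \emph{supertangent} (resp.\ \emph{subtangent}) to $w$ at a point if $w-\varphi$ has a local maximum (resp.\ minimum) there, relative to the domain of $w$. As usual, we may take the extremum to be strict and equal to $0$. See \cite{BCD} for the basic notions on viscosity solutions.

\section{Periodic networks and main theorem}\label{setting}

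\subsection{Periodic networks}

A \emph{network} $\NN\subset\R^N$ is the union of a family $\EN$ of simple regular $C^1$ curves $\ga:[0,1]\to\R^N$, the \emph{arcs}. The family is closed under the reversal $\tilde\ga(s):=\ga(1-s)$, and arcs with different supports meet only at common endpoints. The endpoints are the \emph{vertices}, and their set is $\VN$. For $z\in\VN$ we put $\EN^z:=\{\ga\in\EN\mid\ga(1)=z\}$. The graph $(\VN,\EN)$ is assumed connected, and $d_\NN$ is the length distance induced by the Euclidean one.

We give $\NN$ the topology obtained by gluing the arcs at their endpoints. For a function $w$ on $\NN$, possibly depending on time as well, $w\circ\ga$ is its expression in the parameter of $\ga$. We say that $w$ is \emph{$C^1$ on the arcs} if every $w\circ\ga$ is $C^1$ up to $s=0$ and $s=1$. The space derivatives on different arcs need not match.

\begin{Definition}
The network is \emph{periodic} if the lengths of its arcs lie between two positive constants, and $\Z^b$ acts on the graph $(\VN,\EN)$ by automorphisms, freely, without sending any arc to its reverse, and with a finite quotient graph $\Gamma_0$.
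\end{Definition}

We write the action additively and extend it to $\NN$ by $\ga(s)+k:=(\ga+k)(s)$; it need not come from translations of $\R^N$. Functions invariant under it are called \emph{periodic}.

Choose a vertex $z$ in each orbit and set $\pi(z+k):=k$. We extend $\pi$ to a map $\NN\to\R^b$ by
\[
\pi(\ga(s)):=\pi(\ga(0))+s\,\theta_\ga,\qquad\text{where }\theta_\ga:=\pi(\ga(1))-\pi(\ga(0)).
\]
Then $\pi(x+k)=\pi(x)+k$ and $\theta_{\ga+k}=\theta_\ga$. A \emph{chain} is a finite sequence of consecutive subarcs.

\begin{Lemma}\label{chain}
The preimage under $\pi$ of a compact set is compact. Moreover, there is $M$ such that any $x,y\in\NN$ are joined by a chain of at most $M\br{\pi(x)-\pi(y)}$ subarcs.
\end{Lemma}

\begin{proof}
The network is the union of the translates of finitely many arcs, so the first claim follows from $\pi(x+k)=\pi(x)+k$. Fix a vertex $z$ with $\pi(z)=0$. For some $n$, it is joined by at most $n$ subarcs to every point of these finitely many arcs and to every $z\pm e_i$. By translation, any $x$ is joined by at most $n$ subarcs to some $z+k$, with $|\pi(x)-k|$ bounded independently of $x$. Likewise $z+k$ is joined to $z+k'$ by at most $n\sum_i|k_i-k_i'|$ subarcs.
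\end{proof}

\subsection{Hamiltonians and solutions}

A \emph{Hamiltonian} on $\NN$ is a family of functions $H_\ga:[0,1]\times\R\to\R$, $\ga\in\EN$, with
\begin{equation}\label{reverse}
H_{\tilde\ga}(s,\rho)=H_\ga(1-s,-\rho).
\end{equation}
We assume that the $H_\ga$ are:
\begin{itemize}
\item[\textbf{(H1)}] continuous;
\item[\textbf{(H2)}] convex in $\rho$;
\item[\textbf{(H3)}] superlinear: for any $A>0$ there is $B_A\ge0$ with $H_\ga(s,\rho)\ge A|\rho|-B_A$;
\item[\textbf{(H4)}] periodic: $H_{\ga+k}=H_\ga$ for $k\in\Z^b$.
\end{itemize}
There are only finitely many distinct pairs $(H_\ga,\theta_\ga)$, so all the estimates involving them are uniform in $\ga$. The \emph{maximal flux limiter} is
\[
\widehat c_z:=-\max_{\ga\in\EN^z}\,\max_{s\in[0,1]}\,\min_{\rho\in\R}H_\ga(s,\rho),\qquad z\in\VN,
\]
and we set
\begin{equation}\label{azero}
a_0:=\max_{z\in\VN}\,(-\widehat c_z)=\max_{\ga,\,s}\,\min_\rho H_\ga(s,\rho).
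\end{equation}
For $\eps>0$ we consider the problem
\begin{equation}\label{HJe}\tag{HJ$^\eps$}
\begin{cases}
\partial_t u_\eps+H\bigl(x,\eps^{-1}\partial_x u_\eps\bigr)=0&\text{in }\NN\times(0,\infty),\\
u_\eps(\cdot,0)=g_\eps&\text{in }\NN,
\end{cases}
\end{equation}
in the sense of \cite{Sic} and \cite[Definition 3.1]{PSS}, which we recall.

\begin{Definition}\label{sol}
A \emph{solution} to \eqref{HJe} is a uniformly continuous function $u_\eps:\NN\times[0,\infty)\to\R$, equal to $g_\eps$ at $t=0$, with the following properties.
\begin{itemize}
\item[\textbf{(i)}] For every arc $\ga$, the function $w=u_\eps\circ\ga$ is a viscosity solution to $\partial_tw+H_\ga(s,\eps^{-1}\partial_sw)=0$ in $(0,1)\times(0,\infty)$.
\item[\textbf{(ii)}] Let $z\in\VN$ and $t>0$. If $u_\eps(z,\cdot)$ has a subtangent $\psi$ at $t$ with $\psi'(t)<\widehat c_z$, then there is $\ga\in\EN^z$ such that
\[
\partial_t\varphi(1,t)+H_\ga\bigl(1,\eps^{-1}\partial_s\varphi(1,t)\bigr)\ge0
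\]
for every subtangent $\varphi$ to $u_\eps\circ\ga$ at $(1,t)$, relative to $[0,1]\times[0,\infty)$.
\item[\textbf{(iii)}] If $z\in\VN$ and $\psi$ is a supertangent to $u_\eps(z,\cdot)$ at $t>0$, then $\psi'(t)\le\widehat c_z$.
\end{itemize}
\end{Definition}

\subsection{Statement of the Main Theorem}

Let $\Cper$ be the vector space of periodic functions on $\NN$ that are $C^1$ on the arcs. For $p\in\R^b$ we define
\begin{equation}\label{Hbar}
\bar H(p):=\inf_{v\in\Cper}\ \max_{\ga\in\EN,\ s\in[0,1]}H_\ga\bigl(s,\,p\cdot\theta_\ga+(v\circ\ga)'(s)\bigr).
\end{equation}

\begin{MainThm}
Let $\NN$ be a periodic network and $H$ a Hamiltonian satisfying \textup{\textbf{(H1)}--\textbf{(H4)}}. Let $g_\eps:\NN\to\R$ and $g:\R^b\to\R$ be such that:
\begin{itemize}
\item for some modulus of continuity $\omega$ and all $\eps,x,y$,
\[
|g_\eps(x)-g_\eps(y)|\le\omega(\eps\,d_\NN(x,y));
\]
\item $g_{\eps_n}(z_n)\to g(h)$ whenever $\eps_n\to0$, $z_n\in\VN$ and $\eps_n\pi(z_n)\to h$.
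\end{itemize}
For each $\eps$, let $u_\eps$ be a solution to \eqref{HJe}. Then $\bar H$ is convex and superlinear, the problem
\begin{equation}\label{HJlim}\tag{HJ$^{\mathrm{lim}}$}
\begin{cases}
\partial_t u+\bar H(\partial_h u)=0&\text{in }\R^b\times(0,\infty),\\
u(\cdot,0)=g&\text{in }\R^b
\end{cases}
\end{equation}
has a unique uniformly continuous viscosity solution $u$, and $u_\eps$ converges locally uniformly to $u$, in the sense that
\begin{equation}\label{conv}
u_{\eps_n}(x_n,t_n)\to u(h,t)
\end{equation}
whenever $\eps_n\to0$, $(x_n,t_n)\in\NN\times[0,\infty)$ and $(\eps_n\pi(x_n),t_n)\to(h,t)$.
\end{MainThm}

\begin{Remark}
This contains the Main Theorem of \cite{PSS}. There $b$ is the first Betti number of $\Gamma_0$, and \eqref{conv} is asserted for vertices $x_n$. The map called $\pi_2$ there is the restriction of $\pi$ to $\VN$, when the chosen vertices are those of a lifted spanning tree of $\Gamma_0$. The Hamiltonians of \cite{PSS} satisfy \textbf{(H1)}--\textbf{(H4)}: separate continuity and convexity in $\rho$ imply joint continuity, and \eqref{reverse} turns superlinearity at $+\infty$ into superlinearity at $-\infty$.
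\end{Remark}

\section{Estimates for the time-dependent equations}\label{estimates}

From now on the hypotheses of the Main Theorem are in force. The vertex conditions enter its proof only through the next lemma.

\begin{Lemma}\label{test}
Let $\phi$ be $C^1$ on the arcs. Assume that $u_\eps-\phi$ has a local minimum at $(x,t)$, with $t>0$ and $\partial_t\phi(x,t)<-a_0$. Then there are $\ga$ and $s$ with $\ga(s)=x$ and
\[
\partial_t\phi(x,t)+H_\ga\bigl(s,\eps^{-1}\partial_s(\phi\circ\ga)(s,t)\bigr)\ge0.
\]
\end{Lemma}

\begin{proof}
If $x\notin\VN$, use Definition \ref{sol} \textbf{(i)}. If $x\in\VN$, use \textbf{(ii)} with $\psi=\phi(x,\cdot)$, which is allowed since $-a_0\le\widehat c_x$.
\end{proof}

We need the following classical fact, see \cite[Chapter II]{BCD}. A proof is given in Section \ref{proofs}.

\begin{Lemma}\label{line}
Let $\mathcal O\subset\R^m$ be open and convex, $q\in\R^m$, $B\in\R$, and let $w\in C(\mathcal O)$ be a viscosity subsolution to $q\cdot Dw=B$. Then $w(y+\tau q)\le w(y)+B\tau$ whenever $\tau\ge0$ and $y,\,y+\tau q\in\mathcal O$.
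\end{Lemma}

\begin{Lemma}\label{move}
If $x$ and $y$ are joined by a chain of at most $n$ subarcs, where $n=0$ is allowed when $x=y$, then
\[
u_\eps(y,t+\tau)\le u_\eps(x,t)+B_1\tau\qquad\text{for }t\ge0,\ \tau\ge n\eps.
\]
\end{Lemma}

\begin{proof}
By \textbf{(H3)}, each $w=u_\eps\circ\ga$ is a subsolution to $\partial_tw+\lambda\,\partial_sw=B_1$ for every constant $\lambda$ with $|\lambda|\le1/\eps$. Lemma \ref{line} gives $w(s',t+\tau)\le w(s,t)+B_1\tau$ when $\tau\ge\eps|s'-s|$. By continuity this holds for all $s,s'\in[0,1]$ and $t\ge0$. We conclude by adding these inequalities along the chain.
\end{proof}

\begin{Proposition}\label{initial}
For every $\de>0$ there is $C_\de$ such that
\[
|u_\eps(x,t)-g_\eps(y)|\le\de+C_\de\bigl(\eps\br{\pi(x)-\pi(y)}+t\bigr)
\]
for all $\eps>0$, $x,y\in\NN$ and $t\ge0$.
\end{Proposition}

\begin{proof}
Take $r>0$ with $\omega\le\de$ on $[0,r]$, and let $\ell$ bound the lengths of the arcs. Cutting the chain of Lemma \ref{chain} into pieces of length at most $r/\eps$, we get
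\begin{equation}\label{datum}
|g_\eps(x)-g_\eps(y)|\le\de+A\eps\br{\pi(x)-\pi(y)},\qquad A:=\de M\ell/r.
\end{equation}
Since $u_\eps(x,t)\le g_\eps(x)+B_1t$ by Lemma \ref{move}, the upper bound on $u_\eps$ follows.

For the lower bound, choose $C>\max\{a_0,0\}$ with $H_\ga(s,\rho)<C$ whenever $|\rho|\le2A|\theta_\ga|$. Fix $\eps$, $y$ and $T,\eta>0$, and define on $\NN\times[0,T)$
\[
\phi(x,t):=g_\eps(y)-\de-2A\eps\br{\pi(x)-\pi(y)}-Ct-\frac\eta{T-t}.
\]
By \eqref{datum},
\[
(u_\eps-\phi)(x,t)\ge u_\eps(x,t)-g_\eps(x)+A\eps\br{\pi(x)-\pi(y)}+\frac\eta{T-t}.
\]
The function $u_\eps-g_\eps$ is bounded on $\NN\times[0,T]$, because $u_\eps$ is uniformly continuous. Hence $u_\eps-\phi$ has compact sublevel sets and attains its minimum. By Lemma \ref{test} and the choice of $C$, this cannot happen at a positive time. At $t=0$ the function is positive, so $u_\eps\ge\phi$ on $\NN\times[0,T)$. We let $\eta\to0$ and recall that $T$ is arbitrary.
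\end{proof}

\section{The effective Hamiltonian}\label{effective}

\begin{Proposition}\label{basic}
The function $\bar H$ is finite, convex (hence continuous) and superlinear, and $\bar H\ge a_0$.
\end{Proposition}

\begin{proof}
The maximum in \eqref{Hbar} is finite, is at least $a_0$ by \eqref{azero}, and is jointly convex in $(p,v)$. This gives every claim but superlinearity. By Lemma \ref{chain}, a vertex $z$ is joined to $z+e_i$ by at most $2M$ subarcs. For any $v\in\Cper$, the increment of $p\cdot\pi+v$ along this chain is $p_i$. Therefore $|p\cdot\theta_\ga+(v\circ\ga)'(s)|\ge|p_i|/(2M)$ for some $\ga$ and $s$, and \textbf{(H3)} yields
\[
\bar H(p)\ge\frac A{2M}\max_i|p_i|-B_A\qquad\text{for every }A>0.\qedhere
\]
\end{proof}

Next we show that viscosity subsolutions on the open arcs can serve as competitors in \eqref{Hbar}. This is the usual smoothing by Jensen's inequality, arranged so as to keep the values at the vertices.

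\begin{Proposition}\label{compete}
Let $p\in\R^b$, $a\in\R$, and let $v:\NN\to\R$ be continuous and periodic. If, for every arc $\ga$,
\[
H_\ga\bigl(s,\,p\cdot\theta_\ga+(v\circ\ga)'\bigr)\le a\qquad\text{in }(0,1)
\]
in the viscosity sense, then $\bar H(p)\le a$.
\end{Proposition}

\begin{proof}
Fix $\ga$ and put $w(s):=s\,p\cdot\theta_\ga+v(\ga(s))$. By \textbf{(H3)} and Lemma \ref{line} with $q=\pm1$, the function $w$ is Lipschitz continuous. Being a subsolution, it satisfies $H_\ga(s,w'(s))\le a$ at its points of differentiability, hence almost everywhere.

For $0<r<1$ and $s\in[0,1]$, let $\rho_r(s)$ be the mean of $w'$ over the interval $[(1-r)s,\,(1-r)s+r]$, which lies in $[0,1]$ and contains $s$. The functions $\rho_r$ are continuous and uniformly bounded, and they tend to $w'$ almost everywhere as $r\to0$. In particular $m_r:=\int_0^1(w'-\rho_r)\,ds\to0$. The function
\[
w_r(s):=w(0)+\int_0^s(\rho_r(\tau)+m_r)\,d\tau
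\]
is $C^1$ on $[0,1]$ and agrees with $w$ at $0$ and $1$. Jensen's inequality and the uniform continuity of $H_\ga$ on compact sets give $H_\ga(s,w_r'(s))\le a+o(1)$ as $r\to0$, uniformly in $s$.

We replace $v\circ\ga$ with $w_r(s)-s\,p\cdot\theta_\ga$ on one arc from each of the finitely many classes modulo translation and reversal, and extend by periodicity. The values at the vertices are unchanged, so we obtain an element of $\Cper$. In view of \eqref{reverse} and \textbf{(H4)}, it shows that $\bar H(p)\le a+o(1)$.
\end{proof}

\section{Epilogue: proof of the Main Theorem}\label{epilogue}

\subsection{Half-relaxed limits}

For $(h,t)\in\R^b\times[0,\infty)$, let $\overline u(h,t)$ and $\underline u(h,t)$ be the upper and the lower limit of $u_\eps(x,\tau)$ as $\eps\to0$ and $(\eps\pi(x),\tau)\to(h,t)$, with $(x,\tau)\in\NN\times[0,\infty)$. Since $\pi(\VN)=\Z^b$, every point can be approached in this way. The function $\overline u$ is upper semicontinuous, $\underline u$ is lower semicontinuous, and $\underline u\le\overline u$.

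Given $h'\in\R^b$, we apply Proposition \ref{initial} with vertices $y=y_\eps$ such that $\eps\pi(y_\eps)\to h'$. We find that both $w=\overline u$ and $w=\underline u$ satisfy
\begin{equation}\label{trace}
|w(h,t)-g(h')|\le\de+C_\de(|h-h'|+t)\qquad\text{for all }\de>0,\ h,\ h',\ t.
\end{equation}
In particular they are finite, and equal to $g$ at $t=0$.

The next two proofs share some notation. We are given a $C^1$ function $\varphi$ on $\R^b\times(0,\infty)$ and a closed ball $\mathcal B$ in this set, centred at $(h_0,t_0)$. We put
\begin{gather*}
p:=\partial_h\varphi(h_0,t_0),\qquad a:=-\partial_t\varphi(h_0,t_0),\\
F_\eps(x,t):=u_\eps(x,t)-\varphi(\eps\pi(x),t),\qquad
K_\eps:=\{(x,t)\mid(\eps\pi(x),t)\in\mathcal B\}.
\end{gather*}
The set $K_\eps$ is compact by Lemma \ref{chain}. We call $(\eps\pi(x),t)$ the \emph{image} of $(x,t)$.

\begin{Proposition}\label{super}
The function $\underline u$ is a viscosity supersolution to the equation in \eqref{HJlim}.
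\end{Proposition}

\begin{proof}
Let $\underline u-\varphi$ vanish at $(h_0,t_0)$ and be positive elsewhere in $\mathcal B$. We must show that $a\le\bar H(p)$. If not, then $a>a_0$ by Proposition \ref{basic}, and there is $v\in\Cper$ with
\begin{equation}\label{strict}
\max_{\ga,\,s}H_\ga\bigl(s,\,p\cdot\theta_\ga+(v\circ\ga)'(s)\bigr)<a.
\end{equation}
Let $(x_\eps,t_\eps)$ minimize $F_\eps-\eps v$ on $K_\eps$. Since $v$ is bounded, the definition of $\underline u(h_0,t_0)$ gives a sequence $\eps\to0$ along which $\limsup F_\eps(x_\eps,t_\eps)\le0$. At any cluster point of the corresponding images we have $\underline u-\varphi\le0$, so these images converge to $(h_0,t_0)$.

For small $\eps$ in the sequence, $(x_\eps,t_\eps)$ is thus a local minimum point of $u_\eps-\phi$, where $\phi(x,t):=\varphi(\eps\pi(x),t)+\eps v(x)$, and $\partial_t\phi<-a_0$ there. Lemma \ref{test} provides $\ga$ and $s$ with
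\[
\partial_t\varphi+H_\ga\bigl(s,\,\partial_h\varphi\cdot\theta_\ga+(v\circ\ga)'(s)\bigr)\ge0,
\]
the derivatives of $\varphi$ being taken at $(\eps\pi(x_\eps),t_\eps)$. They tend to $-a$ and $p$, which contradicts \eqref{strict}.
\end{proof}

We come to the key step.

\begin{Proposition}\label{sub}
The function $\overline u$ is a viscosity subsolution to the equation in \eqref{HJlim}.
\end{Proposition}

\begin{proof}
Let $\overline u-\varphi$ vanish at $(h_0,t_0)$ and be negative elsewhere in $\mathcal B$. We show that $\bar H(p)\le a$ by applying Proposition \ref{compete} to the periodic function
\begin{equation}\label{veps}
v_\eps(x):=\frac1\eps\max\bigl\{F_\eps(x+k,t)\bigm|k\in\Z^b,\ (x+k,t)\in K_\eps\bigr\}.
\end{equation}
We restrict ourselves to a sequence $\eps\to0$ for which there are points $(x_\eps,t_\eps)$ with images tending to $(h_0,t_0)$ and $F_\eps(x_\eps,t_\eps)\to0$.

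\smallskip
\noindent\textbf{Step 1.} \emph{Location of the maximizers.} Any $x\in\NN$ has a translate $x+k$ with $|\pi(x+k)-\pi(x_\eps)|\le\sqrt b$. By Lemma \ref{chain}, this translate is joined to $x_\eps$ by at most $n$ subarcs, with $n$ independent of $x$ and $\eps$. For small $\eps$ we have $(x+k,t_\eps-n\eps)\in K_\eps$, so $v_\eps$ is well defined, and Lemma \ref{move} gives
\[
\eps v_\eps(x)\ge F_\eps(x+k,t_\eps-n\eps)\ge F_\eps(x_\eps,t_\eps)-O(\eps)
\]
uniformly in $x$. The right-hand side tends to $0$. Hence, however we choose for each $\eps$ a point $x$ and a maximizer in \eqref{veps}, we have $\overline u-\varphi\ge0$ at every cluster point of the images of these maximizers. It follows that the images of the maximizers converge to $(h_0,t_0)$, uniformly in $x$. In particular they are interior to $\mathcal B$ for small $\eps$.

For such $\eps$, the function $v_\eps$ is continuous. Indeed, it is upper semicontinuous because $K_\eps$ is compact. It is lower semicontinuous because a pair $(k,t)$ which is optimal for $x$ remains admissible for the points near $x$.

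\smallskip
\noindent\textbf{Step 2.} \emph{The inequality satisfied by $v_\eps$.} Let $\chi$ be a supertangent to $v_\eps\circ\ga$ at $s_1\in(0,1)$, with $\chi(s_1)=v_\eps(\ga(s_1))$, and let $(k,t_1)$ be optimal for $\ga(s_1)$. Replacing $\ga$ with $\ga+k$, we may assume that $k=0$. By Step 1, for $(s,t)$ near $(s_1,t_1)$ we have
\[
F_\eps(\ga(s),t)\le\eps v_\eps(\ga(s))\le\eps\chi(s),
\]
with equalities at $(s_1,t_1)$. In other words, $\varphi(\eps\pi(\ga(s)),t)+\eps\chi(s)$ is a supertangent to $u_\eps\circ\ga$ at $(s_1,t_1)$. By Definition \ref{sol} \textbf{(i)},
\[
\partial_t\varphi+H_\ga\bigl(s_1,\,\partial_h\varphi\cdot\theta_\ga+\chi'(s_1)\bigr)\le0,
\]
the derivatives of $\varphi$ being taken at the image of the maximizer. Together with \textbf{(H3)}, this bounds $|\chi'(s_1)|$ independently of $\eps$, $\ga$, $s_1$ and $\chi$. Step 1 and the uniform continuity of $H_\ga$ on compact sets then give
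\[
H_\ga\bigl(s_1,\,p\cdot\theta_\ga+\chi'(s_1)\bigr)\le a+\eta_\eps,
\]
where $\eta_\eps\to0$ does not depend on $\ga$, $s_1$ or $\chi$. Proposition \ref{compete} yields $\bar H(p)\le a+\eta_\eps$, and we let $\eps\to0$.
\end{proof}

\subsection{Convergence}

The last ingredient is the classical comparison principle in $\R^b$, which goes back to \cite{CL}. The form we use is proved in Section \ref{proofs}.

\begin{Lemma}\label{comparison}
Let $U,V:\R^b\times[0,\infty)\to\R$ be an upper semicontinuous subsolution and a lower semicontinuous supersolution to the equation in \eqref{HJlim}. Assume that for every $\de>0$ there is $C>0$ with
\[
U(h,t)-V(h',t')\le\de+C(|h-h'|+t+t')\qquad\text{for all }h,\ h',\ t,\ t'.
\]
Then $U\le V$.
\end{Lemma}

\begin{proof}[\textbf{Proof of the Main Theorem}]
The properties of $\bar H$ are in Proposition \ref{basic}. By \eqref{trace} and Propositions \ref{super} and \ref{sub}, Lemma \ref{comparison} applies to $U=\overline u$ and $V=\underline u$. Thus $u:=\overline u=\underline u$ is a continuous viscosity solution to \eqref{HJlim}, and the equality of the two limits is exactly \eqref{conv}.

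To see that $u$ is uniformly continuous, fix $\xi\in\R^b$, $\tau\ge0$ and $\de>0$, and set
\[
\tilde u(h,t):=u(h+\xi,t+\tau),\qquad m:=\de+C_\de(|\xi|+\tau).
\]
By \eqref{trace} we have $|\tilde u(h,t)-g(h)|\le m+C_\de t$. Using \eqref{trace} again, we can apply Lemma \ref{comparison} to the pairs $(\tilde u-m,u)$ and $(u,\tilde u+m)$. Hence $|\tilde u-u|\le m$, as required.

Finally, any uniformly continuous solution to \eqref{HJlim} satisfies \eqref{trace} with its own constants $C_\de$, so it coincides with $u$ by Lemma \ref{comparison}.
\end{proof}

We end the section with two complements, which are not needed for the Main Theorem.

\begin{Remark}
The function $\bar H$ is the effective Hamiltonian of \cite{PSS}. For $a\ge a_0$, write $\{\rho\mid H_\ga(s,\rho)\le a\}=[\sigma^-(s),\sigma^+(s)]$ and $\sigma(\ga,a):=\int_0^1\sigma^+ds$. Then $\bar H(p)$ is the infimum of the $a\ge a_0$ for which some periodic $f:\VN\to\R$ satisfies
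\[
f(\ga(1))-f(\ga(0))+p\cdot\theta_\ga\le\sigma(\ga,a)\qquad\text{for every }\ga\in\EN.
\]
One inequality follows by restricting the competitors in \eqref{Hbar} to $\VN$. For the other, as in \cite{SS1}, the conditions for $\ga$ and $\tilde\ga$ say that the left-hand side is the integral of a convex combination of $\sigma^-$ and $\sigma^+$. Thus $f$ extends to a periodic Lipschitz function satisfying the inequality of Proposition \ref{compete} almost everywhere, and the smoothing in that proof applies. This infimum is the critical value of \cite[Section 5.3]{PSS}, identified there with Mather's $\alpha$-function.
\end{Remark}

\begin{Remark}\label{flux}
Non-maximal flux limiters are left aside in \cite[Remark 1.1]{PSS}. Replace $\widehat c_z$ in Definition \ref{sol} with any periodic $c_z\le\widehat c_z$, and set $a_c:=\max_z(-c_z)$. Then the Main Theorem holds with $\max\{\bar H,a_c\}$ in place of $\bar H$. The proofs are the same, with $a_c$ in place of $a_0$, except that in Proposition \ref{sub} we must also show that $a\ge a_c$. Take $z$ with $c_z=-a_c$ and a pair $(k,t_1)$ which is optimal for $z$ in \eqref{veps}. Then $\varphi(\eps\pi(z+k),\cdot)$ is a supertangent to $u_\eps(z+k,\cdot)$ at $t_1$. Condition \textbf{(iii)} gives $\partial_t\varphi\le-a_c$ at the image of this maximizer, and we let $\eps\to0$.
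\end{Remark}

\section{Some classical proofs}\label{proofs}

Both arguments below are standard. We include them to keep the paper self-contained.

\subsection{Proof of Lemma \ref{line}}

If the claim fails, then $w(y+\tau q)-B'\tau>w(y)$ for some $B'>B$. For $\kappa>0$, let $(x,r)$ maximize
\[
w(x)-B'r-\frac{|x-y-rq|^2}{2\kappa}
\]
for $r\in[0,\tau]$ and $x$ in a fixed compact neighbourhood, contained in $\mathcal O$, of the segment from $y$ to $y+\tau q$. The maximum is at least $w(y+\tau q)-B'\tau$, so $x-y-rq\to0$ as $\kappa\to0$. For small $\kappa$, therefore, $x$ is interior to the neighbourhood and $r>0$. Put $P:=(x-y-rq)/\kappa$. Maximality in $x$ and the subsolution property give $q\cdot P\le B$. Maximality in $r$ gives $q\cdot P\ge B'$, a contradiction.\qed

\subsection{Proof of Lemma \ref{comparison}}

If the claim fails, there are $(\bar h,\bar t)$, $T>\bar t$ and $\lambda,\de>0$ with
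\[
(U-V)(\bar h,\bar t)-\frac\lambda{T-\bar t}=3\de.
\]
For $\kappa\in(0,1)$ and $0<\eta\le\de/\br{\bar h}$, consider
\[
U(h,t)-V(h',t')-\frac\lambda{T-t}-\frac{d^2}{2\kappa}-\eta\br h,\qquad d:=|(h,t)-(h',t')|,
\]
for $h,h'\in\R^b$, $t\in[0,T)$ and $t'\ge0$. By hypothesis,
\[
U(h,t)-V(h',t')\le\de+2C\bigl(d+\min\{t,t'\}\bigr).
\]
Hence the function above attains its maximum, which is at least $2\de$, and at a maximum point
\[
\de+\frac{d^2}{2\kappa}\le2C\bigl(d+\min\{t,t'\}\bigr)\le2C(d+T).
\]
Thus $d=O(\sqrt\kappa)$ uniformly in $\eta$. We fix $\kappa$ so small that $2Cd<\de$, which forces $t,t'>0$. With $P:=(h-h')/\kappa$, the two viscosity inequalities read
\[
\frac\lambda{(T-t)^2}+\frac{t-t'}\kappa+\bar H\Bigl(P+\eta\frac h{\br h}\Bigr)\le0\le\frac{t-t'}\kappa+\bar H(P).
\]
As $\eta\to0$, the vector $P$ stays bounded. Since $\bar H$ is continuous, we obtain $\lambda/T^2\le0$, a contradiction.\qed

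\end{document}
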